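# The Capacity of Compressed Sensing with Poisson Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact asymptotic tradeoff between detectors and photons for recovering a sparse scene from Poisson counts, optimized over all nonnegative flux-preserving sensing matrices. For $k$ equally bright sources among $m$ pixels, observed with $N$ detectors and $I$ photons, the threshold for vanishing relative error is $N C_{\rm id}(I/N)=k\log(m/k)$. Here $C_{\rm id}$ is the capacity of one detector when its input is restricted to infinitely divisible laws, with time sharing. Our main theorem gives the whole achievable region for unknown and unequal brightnesses, background light and nonideal detectors, whenever $1\ll k\ll m$. At every interior point, a sparse matrix and a decoder using $O(m\log(m/k))$ operations reach any prescribed accuracy. For ideal counters, $C_{\rm id}$ is strictly below the Shannon capacity of the Poisson channel at every light level. When detectors are scarce, the optimal photon budget is asymptotic to $N(m/k)^{2k/N}$, whereas on–off matrices need at least a constant times $N(m/k)^{4k/N}$.

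## I. Introduction

Compressed sensing promises to recover a scene of $m$ pixels with far fewer than $m$ detectors when only $k\ll m$ pixels matter. This is most attractive where detectors are costly, as in astronomy, fluorescence microscopy and nuclear medicine. In those settings light is also scarce, so a designer has two budgets: the number $N$ of detectors and the number $I$ of photons. The standard model is

$$y\sim{\rm Poisson}(Af^*),\tag{1}$$

where $f^*\in\mathbb R_+^m$ is the scene and $A$ is an $N\times m$ sensing matrix. Optics can neither subtract nor create light, so $A$ must be *feasible*:

$$A_{ij}\ge0,\qquad \textstyle\sum_i A_{ij}\le1\quad\text{for every }j.\tag{2}$$

Willett and Raginsky [1] analyzed (1) for a shifted Rademacher matrix. Their risk bound grows with $N$, which they attributed to the entries of $Af^*$ being nearly equal. They closed by suggesting a search for matrices that create more variation. Later work extended their bounds [2], found minimax rates for shifted restricted-isometry matrices [3], [4], analyzed expander matrices [5], and optimized $A$ numerically [6], [7]. To our knowledge, the basic design question has remained open: exactly which pairs $(N,I)$ suffice, if every feasible matrix is allowed?

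Exact thresholds are known for other noise models. Support recovery resembles multiple-access communication [8], and this leads to mutual information conditions for i.i.d. designs [9]. Under Gaussian noise, sparse superposition codes reach the Shannon capacity [10], [11]. The closest precedent for our theorem is due to Coja-Oghlan et al. [12]. For approximate recovery in noisy group testing, they show that the optimal number of tests over all designs is $k\log(m/k)$ divided by the Shannon capacity, and they attain it in polynomial time. An efficient algorithm for threshold group testing appears in [13].

In this paper we settle the design question for scenes that are sparse in the pixel basis. For equally bright sources, the threshold is

$$N\,C_{\rm id}(I/N)=k\log(m/k).\tag{3}$$

The Shannon capacity does not appear, because the light reaching a detector is a sum of many nearly independent rare contributions. Its law is therefore essentially infinitely divisible, whatever the matrix. We show that this is the only obstruction, and that for ideal counters it always has a cost.

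Several tools come from earlier work. Spatial coupling comes from coding theory [14] and has been used in compressed sensing [15], [16]. The idea of shifting a decoding front to show that it cannot stall is taken from [17]. Blockwise score thresholding and expansion arguments follow the group testing literature [12], [18]. What is new is the infinitely divisible characterization and a scheme that attains it for unknown real brightnesses, while obeying (2) in every column.

## II. Problem formulation

Logarithms are natural, and $\mathsf I$ and $\mathsf H$ denote mutual information and entropy. Limits are taken along any sequence with $k\to\infty$ and $m/k\to\infty$. For fixed $\alpha,\beta>0$ we set

$$L=\log(m/k),\qquad N=\lfloor\alpha kL\rfloor,\qquad I=\beta kL.$$

**Detectors.** Detector $i$ receives $n_i\sim{\rm Poisson}((Af^*)_i)$ photons. It reports a nonnegative integer $y_i$, drawn from a fixed law that depends only on $n_i$, independently of the other detectors. We assume that, for some $y_0$, the probability $\mathbb P(y_i\ge y_0\mid n_i=n)$ is nondecreasing and nonconstant in $n$. This allows losses, dark counts, saturation and digitized read-out noise. The *ideal counter* $y_i=n_i$ gives (1).

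Let $V_t$ be the law of the reading when the mean photon count is $t$. Then

$$\|V_t-V_{t'}\|_{\rm TV}\le|t-t'|,\tag{4}$$

and $v(t)\triangleq V_t([y_0,\infty))$ is strictly increasing.

**Scenes.** Fix $0<x_-\le x_+<\infty$ and a background level $b\ge0$. A *histogram* is a measure $\mu$ on $[x_-,x_+]$ of mass at most one. Let $\theta^\mu\in\mathbb R^m_+$ be the nonincreasing vector with exactly $\lceil k\mu((t,\infty))\rceil$ entries above $t$, for every $t\ge0$.

Fix a nonempty weakly closed set $\mathcal M$ of histograms. The class $\mathcal F_\rho$ consists of the nonnegative scenes $f^*=(I/k)x$ with

$$x=\theta+(bk/m)\mathbf 1+e,\qquad\|e\|_1\le\rho k,$$

where $\theta$ is a permutation of $\theta^\mu$ for some $\mu\in\mathcal M$. The pixels with $\theta_j>0$ are the *sources*. The choice $\mathcal M=\{\delta_1\}$ gives $k$ equal sources of total intensity $I$. Taking all histograms gives every configuration of at most $k$ sources with brightnesses in $[x_-,x_+]$.

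The minimax risk is

$$R^*_\rho\triangleq\inf_{A,\hat f}\ \sup_{f^*\in\mathcal F_\rho}\mathbb E\,\frac{\|\hat f-f^*\|_1}{I}.$$

The feasible matrix $A$ may be random, and the estimator sees it. Neither the matrix nor the estimator knows $\mu$. We often work with $a=\beta LA$, so that $Af^*=ax$ and the column sums of $a$ are at most $\beta L$.

**The capacity region.** A *profile* is a finite list of pairs $(\alpha_q,\nu_q)$, where $\alpha_q>0$ and $\nu_q$ is a finitely supported measure on $(0,\infty)$. Informally, there are $\alpha_qkL$ rows of type $q$, and $\nu_q$ describes their entries. Put $\bar\nu_q=\int z\,\nu_q(dz)$.

Let ${\rm CP}(\nu,\sigma)$ be the law of $\sum zx$, summed over a Poisson process of points $(z,x)$ with intensity $\nu\otimes\sigma$. For a histogram $\mu$ and a measure $\sigma\le\mu$, take

$$Z_q\sim{\rm CP}(\nu_q,\sigma),\qquad K_q\sim b\bar\nu_q+{\rm CP}(\nu_q,\mu-\sigma),\qquad Y_q\sim V_{K_q+Z_q},\tag{5}$$

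with $Z_q$ and $K_q$ independent. They represent the unknown and the known light at one detector. Define

$$J_\mu(\sigma)\triangleq\sum_q\alpha_q\,\mathsf I(Z_q;Y_q\mid K_q).$$

The region $\mathcal C$ consists of the pairs $(\alpha,\beta)$ such that, for every $\epsilon>0$, some profile satisfies

$$\sum_q\alpha_q\le\alpha,\qquad\sum_q\alpha_q\bar\nu_q\le\beta,\tag{6}$$

$$J_\mu(\mu|_S)\ge\mu(S)-\epsilon\quad\text{for all }\mu\in\mathcal M\text{ and all Borel sets }S.\tag{7}$$

This definition involves single detectors only, and neither $k$ nor $m$.

**The sensing matrix.** Take a profile for which both inequalities in (6) are strict, and positive integers $w$ and $G$. The *labels* are the integers $2-w,\dots,G+w-1$. Labels $1,\dots,G$ are *inner* and the others are *outer*. Put $k_0=k/(G+2w-2)$. We build $a$ as follows.

1. Each label owns $\lceil kL^{1/4}\rceil$ *bins*. Each pixel is assigned independently to a uniformly random bin and inherits its label. Each bin gets $s=\lceil L^{1/2}\rceil$ *pilot rows*, all equal to the indicator of the bin.
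2. A *unit* is either a pixel with an inner label or a whole bin with an outer label. All pixels of a unit will have the same column.
3. For each *block* $p=1,\dots,G+w-1$ and each type $q$, there are $\lceil\alpha_qk_0L\rceil$ *main rows*. For such a row $i$ and each unit $j$ with label in $(p-w,p]$, draw independently $z_{ij}\ge0$ with $\mathbb P(z_{ij}=z)=\nu_q(\{z\})/(wk_0)$ for $z>0$. All other $z_{ij}$ are zero.
4. A unit is *masked* if $\sum_iz_{ij}>\beta L-s$. In the main rows, set $a_{ij}=0$ for masked units and $a_{ij}=z_{ij}$ otherwise.

There are $O(kL^{3/4})$ pilot rows. For large $k$ and $L$, the matrix is therefore feasible and has at most $N$ rows. Every column has $O(L)$ nonzero entries.

The outer labels serve to start the decoder. The pilot rows reveal how much light an outer bin sends to each main row, even though they do not locate its source.

## III. Properties of the sensing matrix $A$

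Throughout this section $\rho\to0$, and we fix a sequence of scenes in $\mathcal F_\rho$ such that

$$k^{-1}\textstyle\sum_{j:\theta_j>0}\delta_{\theta_j}\to\mu\quad\text{weakly}.\tag{8}$$

Let $b_c$ be the total background in bin $c$. The following facts hold in probability.

- Only $o(k)$ sources share a bin with another source, since their expected number is $O(kL^{-1/4})$.
- For each label, the sum of $\delta_{\theta_j}/k_0$ over its sources tends to $\mu$, and its total background is $(b+o(1))k_0$. This is the law of large numbers.
- We have $\sum_cb_c^2=o(k)$, since the expectation is $O(kL^{-1/4}+k^2/m)$.

We condition on a sequence of binnings with these properties. We also move the sources that share a bin from $\theta$ into $e$, which keeps $\|e\|_1=o(k)$. Each bin or unit $j$ now holds at most one source. We write $\theta_j$ for its brightness, with $\theta_j=0$ if there is none.

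Consider a main row $i$ of type $q$ in block $p$, a label $\ell\in(p-w,p]$, and a $\mu$-continuity set $B\subseteq[x_-,x_+]$. Taking Laplace transforms gives

$$\sum_{j\text{ of label }\ell,\ \theta_j\in B}z_{ij}\theta_j\ \Longrightarrow\ {\rm CP}(\nu_q,\mu|_B/w).\tag{9}$$

Omitting any one unit changes the law of this sum by $O(1/k)$ in total variation.

For a bin $c$, let $\hat\theta_c$ be the point of $\{0\}\cup[x_-,x_+]$ whose image under $v$ is closest to the fraction of its pilot readings that are at least $y_0$. Each unit inherits the estimate of its bin.

**Theorem 1.** *We have $\sum_c|\hat\theta_c-\theta_c|=o_P(k)$. Consequently $\hat\mu\triangleq k^{-1}\sum_{c:\hat\theta_c>0}\delta_{\hat\theta_c}$ tends to $\mu$ in probability.*

*Proof.* Fix $0<\zeta<x_-$. Since $v$ is continuous and strictly increasing, there is $\zeta'>0$ such that $|\hat\theta_c-\theta_c|\le\zeta$ whenever the observed fraction is within $2\zeta'$ of $v(\theta_c)$. If $\theta_c=0$, this forces $\hat\theta_c=0$.

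All but $o(k)$ bins have total input within $\zeta'$ of $\theta_c$, because $\sum_c b_c^2$ and $\|e\|_1$ are $o(k)$. By (4) and Hoeffding's inequality, each such bin fails with probability at most $2e^{-2s\zeta'^2}$. There are $O(kL^{1/4})$ bins, so the expected number of failures is $o(k)$. The sum is thus at most $\zeta k+o_P(k)$, and $\zeta$ is arbitrary. ∎

For a main row $i$ of type $q$, let $\tilde y_i$ be a reading with input $b\bar\nu_q+\sum_jz_{ij}\theta_j$, drawn independently given $z$. The rows $(z_{i\cdot},\tilde y_i)$ of this idealized experiment are independent.

**Theorem 2.** *Only $o_P(k)$ sources are masked, and $\sum_i\sum_{j\text{ masked}}z_{ij}\theta_j=o_P(kL)$. Moreover, $y$ and $\tilde y$ can be coupled to differ in $o_P(kL)$ main rows.*

*Proof.* The sum $\Sigma_j=\sum_iz_{ij}$ has mean at most $(\sum_q\alpha_q\bar\nu_q+o(1))L$ and variance $O(L)$. So a unit is masked with probability $O(1/L)$, and Cauchy–Schwarz gives $\mathbb E[\Sigma_j;\,j\text{ masked}]=O(\sqrt L)$. This proves the first two claims. It also shows that masking removes $o_P(kL)$ of background light.

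Before masking, the background in a main row has mean $b\bar\nu_q+o(1)$ and variance $O(k^{-1}\sum_cb_c^2)=o(1)$. Finally, $\|ae\|_1\le\beta L\|e\|_1=o(kL)$. The true and idealized inputs are therefore within $o_P(kL)$ in $\ell_1$, and (4) gives the coupling. ∎

The last property controls the propagation of decoding errors. It holds for all sets of rows at once, including sets that depend on the data.

**Theorem 3.** *For every $\zeta>0$ there is $\zeta'>0$ such that the following holds with probability tending to one. For every set of at most $\zeta'kL$ main rows, fewer than $\zeta k$ inner pixels $j$ have more than $\zeta L$ nonzero entries $z_{ij}$ in those rows.*

*Proof.* Each entry is nonzero with probability at most $c_0/k$, for a constant $c_0$. For a fixed set of rows, a pixel exceeds the limit with probability at most $(ec_0\zeta'/\zeta)^{\zeta L}$. Choose $\zeta'$ to make this at most $e^{-(2+\alpha/\zeta)L}$, and put $h=\lceil\zeta k\rceil$. The columns are independent, so the failure probability is at most

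$$2^{\alpha kL}\binom mh e^{-(2+\alpha/\zeta)Lh}\le(e^{1-L}/\zeta)^h\to0.\qquad∎$$

## IV. A coding theorem for the expected risk

Our main result says that $\mathcal C$ is the region in which recovery is possible.

**Theorem 4.**

*(a) If $(\alpha,\beta)\notin\mathcal C$, then $\liminf R^*_0>0$.*

*(b) If $(\alpha,\beta)$ is an interior point of $\mathcal C$ and $\rho\to0$, then $R^*_\rho\to0$. Any prescribed positive risk is attained in the limit by the matrices of Section II, with a decoder that uses $O(mL)$ arithmetic operations and table look-ups.*

**Remark 1.** The risk used in [1] is $\|\hat f-f^*\|_2^2/I^2$, whose trivial scale on $\mathcal F_0$ is $1/k$. The same region governs whether this risk can be $o(1/k)$ on $\mathcal F_0$. Indeed, the proof of (a) uses only approximate support recovery, and the estimate $\hat x$ in (b) has bounded entries.

### Proof of (a)

Suppose that some designs and estimators have worst-case risk tending to zero along a subsequence. We read a profile off the matrix itself.

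Round the entries of $a$ down to multiples of $1/m$. The resulting matrix $a'$ takes finitely many values. For each value $M$ of positive probability and each row $i$, create a type with

$$\alpha_q=\frac{\mathbb P(a'=M)}{kL},\qquad\nu_q=\frac km\sum_{j:M_{ij}>0}\delta_{M_{ij}}.\tag{10}$$

This profile satisfies (6). We show that it satisfies (7) with $\epsilon=o(1)$. Fix $\mu\in\mathcal M$ and $S$. All error terms below are uniform in both.

*Poissonizing the scene.* Independently of $A$, give each pixel an independent Poisson process of marks with intensity $(k/m)\mu$. Call the whole process $\Xi$, and let $\theta'_j$ be the sum of the marks at $j$. Let $\theta$ be a rearrangement of $\theta^\mu$ ordered like $\theta'$. Then

$$\|\theta-\theta'\|_1=\int_0^\infty\big|\#\{j:\theta_j>t\}-\#\{j:\theta'_j>t\}\big|\,dt.$$

The number of marks above $t$ is Poisson with mean $k\mu((t,\infty))$. Marks that share a pixel have expected total $O(k^2/m)$. Hence

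$$\mathbb E\|\theta-\theta'\|_1=O(\sqrt k+k^2/m)=o(k).$$

Add the background to $\theta$ and $\theta'$ to obtain $x$ and $x'$. Then $(I/k)x\in\mathcal F_0$ and $\mathbb E\|ax-a'x'\|_1=o(N)$. Couple the corresponding counts $n$ and $n'$ row by row, so that $\sum_i\mathbb P(n_i\ne n'_i)=o(N)$.

Put $U_i=(n_i+1)\mathbf 1\{n_i\ne n'_i\}$, so that $\sum_i\mathbb EU_i=O(N)$. A nonnegative integer variable with mean $t$ that is nonzero with probability $\pi$ has entropy at most

$$h_2(\pi)+\pi\big(1+\log(t/\pi)\big),$$

where $h_2$ is the binary entropy. Apply this to $U_i$ with a uniformly random index $i$. Subadditivity and concavity of entropy give $\mathsf H(U)=o(N)$.

Let $y'$ be readings of $n'$. From $(y',U)$ we can generate readings $y$ of $n$: keep $y'_i$ if $U_i=0$, and otherwise draw a fresh reading of $U_i-1$. Apply the given estimator to $(A,y)$, write $\hat x=k\hat f/I$, and set

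$$\Omega=\{j:\hat x_j\ge bk/m+x_-/2\}.$$

Since $\mathbb E\|\hat x-x'\|_1=o(k)$, we have $\mathbb E|\Omega\,\triangle\,{\rm supp}\,\theta'|=o(k)$.

*Counting information.* Let $\Xi_S$ be the part of $\Xi$ with marks in $S$, and let $\chi_j$ indicate that it has a point at pixel $j$. The $\chi_j$ are independent, with $\mathbb E\chi_j\le e^{-L}$ and $\sum_j\mathbb E\chi_j=k\mu(S)-o(k)$. For every fixed set $\Omega_0$,

$$\mathbb E\exp\sum_{j\in\Omega_0}(L\chi_j-\log2)\le1.$$

The Donsker–Varadhan inequality therefore gives

$$\mathsf I(\Xi_S;\Omega)\ge\mathbb E\sum_{j\in\Omega}(L\chi_j-\log2)\ge kL\,(\mu(S)-o(1)).$$

On the other hand, $\Xi_S$ is independent of $(A,\Xi_{S^c})$, and the $y'_i$ are independent given $(A,\Xi)$. Thus

$$\mathsf I(\Xi_S;\Omega)\le\mathsf I(\Xi_S;y',U\mid A,\Xi_{S^c})\le\sum_i\mathsf I(\Xi_S;y'_i\mid A,\Xi_{S^c})+\mathsf H(U).$$

Given $a'=M$, the light in row $i$ has exactly the form (5), with $\nu_q$ from (10) and $\sigma=\mu|_S$. The last sum therefore equals $kL\,J_\mu(\mu|_S)$. This proves (7) with $\epsilon=o(1)$, so $(\alpha,\beta)\in\mathcal C$. ∎

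### Proof of (b)

**Step 1: choosing the profile.** Choose $\delta>0$ with $(\alpha,\beta)/(1+6\delta)\in\mathcal C$, and fix $\epsilon>0$. Take a sufficiently accurate profile for that point and multiply its weights by $1+5\delta$. Then (6) holds strictly, and

$$J_\mu(\mu|_S)\ge(1+5\delta)\mu(S)-\delta\epsilon/2.$$

The decoder first simplifies each reading $Y$ of a main row, replacing it by $Y'=\min(Y,y_1)$. In (5), the information lost is

$$\mathsf I(Z_q;Y\mid K_q,Y')\le\mathbb P(Y\ge y_1)\,\mathsf H(n\mid Y\ge y_1),$$

where $n$ is the photon count. Since $\mathbb En\le(b+x_+)\bar\nu_q$, the probability $\pi=\mathbb P(Y\ge y_1)$ tends to zero as $y_1\to\infty$, uniformly in $\mu$ and $S$. So does the loss, which is at most $\pi(1+\log(1+\mathbb En/\pi))$.

Next, with a small probability, the decoder replaces $Y'$ by a uniformly random symbol. By uniform continuity of entropy on a finite alphabet, this also costs arbitrarily little.

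From now on, $V$, $J$ and the main readings refer to this modified channel. It has a finite alphabet, satisfies (4), and has $V_t(y)\ge\kappa$ for some $\kappa>0$. Keeping the total loss below $\delta\epsilon/2$, we have

$$J_\mu(\mu|_S)\ge(1+4\delta)\mu(S)\quad\text{whenever }\mu\in\mathcal M\text{ and }\mu(S)\ge\epsilon.\tag{11}$$

The remaining parameters will be chosen independently of $\mu$. Since $\mathcal M$ is weakly compact, it suffices to bound the risk along a sequence of scenes that satisfies (8) with $\mu\in\mathcal M$.

**Step 2: some group of sources is always ready to be decoded.** Cut $[x_-,x_+]$ into intervals $B_r$ by a grid of mesh $\eta$ with a uniformly random offset, and pick $x_r\in B_r$. Almost surely no cut point is an atom of $\mu$, and we condition on such an offset. The *cell* $\Gamma_{\ell,r}$ is the set of units with label $\ell$ and $\theta_j\in B_r$.

A *state* is a vector $(\ell_r)$ with entries in $\{1,\dots,G+1\}$. An index $r$ is *open* if $\ell_r\le G$. Let $S$ be the union of the intervals $B_r$ with $r$ open. The cell $\Gamma_{\ell,r}$ is *hidden* if $r$ is open and $\ell\ge\ell_r$. All other cells are *known*.

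Let $\sigma_p$ be the sum of $\mu|_{B_r}/w$ over the hidden cells with label in $(p-w,p]$. Then $\sigma_0=0$, $\sigma_{G+w-1}=\mu|_S$, and

$$\sigma_p-\sigma_{p-1}=\frac1w\sum_{r\text{ open}}\mathbf 1\{\ell_r\le p<\ell_r+w\}\,\mu|_{B_r}.\tag{12}$$

Let $(K_{p,q},Z_{p,q})$ be as in (5) with $\sigma=\sigma_p$. Define the law of a reading given known light $u$, and the associated score, by

$$P^{p,q}_u=\mathbb E\,V_{u+Z_{p,q}},\qquad\tau^{p,q}_r(z,u,y)=\log\frac{P^{p,q}_{u+zx_r}(y)}{P^{p,q}_u(y)}.$$

The score vanishes at $z=0$, is at most $\log(1/\kappa)$ in absolute value, and is $(2/\kappa)$-Lipschitz in $u$. For open $r$, put

$$D_r(x)=\frac1w\sum_{p=\ell_r}^{\ell_r+w-1}\sum_q\alpha_q\int\mathbb E\sum_yP^{p,q}_{K_{p,q}+zx}(y)\,\tau^{p,q}_r(z,K_{p,q},y)\,\nu_q(dz),$$

and $D_r=\inf_{x\in B_r}D_r(x)$. Step 4 will identify $LD_r(x)$ as the asymptotic total score of a source of brightness $x$. We claim that in every state

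$$J_\mu(\mu|_S)\le\sum_{r\text{ open}}\mu(B_r)\big(D_r+C_0(\eta+1/w)\big),\tag{13}$$

where $C_0$ depends only on the profile and on $\kappa$.

To prove this, write

$$\mathsf I(Z_q;Y_q\mid K_q)=\mathsf H(Y_q\mid K_q)-\mathsf H(Y_q\mid K_q+Z_q).$$

The last term does not depend on $\sigma$. Let $K=K_{p,q}$, and let $\xi\sim{\rm CP}(\nu_q,\sigma_p-\sigma_{p-1})$ be independent of it. Then $K+\xi$ has the law of $K_{p-1,q}$. So type $q$ contributes to $J_\mu(\sigma_p)-J_\mu(\sigma_{p-1})$ the weight $\alpha_q$ times

$$\mathsf I(\xi;Y_q\mid K)\le\mathbb E\,{\rm KL}\big(P^{p-1,q}_{K+\xi}\,\big\|\,P^{p-1,q}_K\big).$$

The inequality holds because the output marginal minimizes the average divergence.

Let $\lambda_p\le1/w$ be the mass of (12). If the Poisson process defining $\xi$ is empty, the divergence is zero. The process has two or more points with probability $O(\lambda_p^2)$, and the divergence never exceeds $\log(1/\kappa)$. The right side is therefore at most

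$$\iint\mathbb E\,{\rm KL}\big(P^{p-1,q}_{K+zx}\,\big\|\,P^{p-1,q}_K\big)\,\nu_q(dz)\,(\sigma_p-\sigma_{p-1})(dx)+O(\lambda_p/w).$$

Replacing $P^{p-1,q}$ by $P^{p,q}$ changes the integrand by $O(1/w)$, because these laws are within $O(\lambda_p)$ in total variation and are bounded below by $\kappa$. For $x\in B_r$, replacing $x$ by $x_r$ inside the logarithm changes it by $O(\eta)$. Summing over $p$ and $q$ and using (12) gives

$$J_\mu(\mu|_S)\le\sum_{r\text{ open}}\int_{B_r}\big(D_r(x)+O(\eta+1/w)\big)\,\mu(dx).$$

By (4), $D_r(x)\le D_r+O(\eta)$ on $B_r$. This proves (13).

Now choose $\eta$ and $w$ with $C_0(\eta+1/w)\le\delta$, and then $G\ge2w/\epsilon$. By (11) and (13),

$$\mu(S)\ge\epsilon\quad\Longrightarrow\quad D_r\ge1+3\delta\ \text{ for some open }r.\tag{14}$$

**Step 3: the decoder.** Define $\hat\tau$ and $\hat D_r$ as above, with $\hat\mu$ in place of $\mu$. The expectations involved are of uniformly bounded, uniformly Lipschitz functions under compound Poisson laws. So Theorem 1 gives $\hat\tau\to\tau$ uniformly and $\hat D_r\to D_r$, in probability.

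For each outer label $\ell$, let $\hat\Gamma_{\ell,r}$ be the set of its units with $\hat\theta_j\in B_r$. Start with all $\ell_r=1$. While some open $r$ has $\hat D_r\ge1+2\delta$, choose such an $r$ and do the following.

1. For each main row $i$, compute $\hat K_i=b\bar\nu_q+\sum_ja_{ij}\hat\theta_j$, summing over the estimates of the known cells.
2. For each pixel $j$ with label $\ell_r$, compute $\hat T_j=\sum_i\hat\tau_r^{p,q}(a_{ij},\hat K_i,y_i)$. The sum is over main rows, and $(p,q)$ are the block and type of row $i$.
3. Let $\hat\Gamma_{\ell_r,r}$ consist of those pixels with $\hat\theta_j\in B_r$ and $\hat T_j\ge(1+\delta)L$. Increase $\ell_r$ by one.

Output $\hat f=(I/k)\hat x$, where $\hat x$ is the background plus $\hat\theta_j$ at each accepted inner pixel. If more than $2k$ pixels were accepted, output the background alone.

There are $O(1)$ rounds, each costing $O(mL)$. The analysis below needs $\hat\tau$ and $\hat D_r$ only to accuracy $o(1)$. It needs $\hat\tau$ only on a range of $u$ that may grow arbitrarily slowly, since $\sum_i\hat K_i=O_P(kL)$ and any $o_P(kL)$ rows can be treated as bad in Step 5. Tables of negligible size therefore suffice.

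**Step 4: scores without earlier errors.** Fix a state and an open $r$ with $D_r\ge1+3\delta/2$. For pixels $j$ with label $\ell_r$, define

$$K_i=b\bar\nu_q+\sum_{j'\text{ in known cells}}z_{ij'}\theta_{j'},\qquad T_j=\sum_i\tau_r^{p,q}(z_{ij},K_i,\tilde y_i).$$

The $O(kL)$ terms of $T_j$ are independent and bounded, and each is nonzero with probability $O(1/k)$. Hence ${\rm Var}\,T_j=O(L)$.

Suppose that $j\in\Gamma_{\ell_r,r}$. By (9), the known light and the hidden light from the other sources converge jointly in law to $(K_{p,q},Z_{p,q})$. They are independent of $z_{ij}$. It follows that

$$\mathbb ET_j=L\,(D_r(\theta_j)+o(1)),$$

uniformly in $j$. By Chebyshev's inequality, all but $o_P(k)$ members of the cell have $T_j\ge(1+5\delta/4)L$.

Suppose instead that $\theta_j=0$. Then $z_{ij}$ is independent of $(K_i,\tilde y_i)$. For each $z$, (9) gives

$$\mathbb E\,e^{\tau_r^{p,q}(z,K_i,\tilde y_i)}\to\mathbb E\sum_yP^{p,q}_{K_{p,q}+zx_r}(y)=1.$$

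Thus $\mathbb Ee^{T_j}=(1+o(1/k))^{O(kL)}=e^{o(L)}$. The expected number of such pixels with $T_j\ge(1+3\delta/4)L$ is at most

$$m\,e^{-(1+3\delta/4-o(1))L}=o(k).$$

**Step 5: earlier errors do not spread.** In the setting of Step 4, suppose that the known cells have been estimated with $o_P(k)$ errors. Theorems 1 and 2 and the bound on column sums give

$$\textstyle\sum_i|\hat K_i-K_i|=o_P(kL).$$

Fix $\zeta>0$. Call a main row *bad* if $|\hat K_i-K_i|>\zeta$ or $y_i\ne\tilde y_i$. There are $o_P(kL)$ bad rows. By Theorem 3, with probability tending to one, all but $\zeta k$ inner pixels meet at most $\zeta L$ of them. If such a pixel is unmasked, it has $O(L)$ nonzero entries, so

$$|\hat T_j-T_j|\le O(\zeta L)+o_P(L),$$

uniformly in $j$. For small $\zeta$ this is below $\delta L/4$. Since $\zeta$ is arbitrary, $|\hat T_j-T_j|\le\delta L/4$ for all but $o_P(k)$ unmasked pixels with label $\ell_r$.

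Masked pixels are never accepted, and only $o_P(k)$ of them are sources. By Theorem 1 and the choice of cut points, only $o_P(k)$ sources have $\hat\theta_j$ outside the interval containing $\theta_j$. Together with Step 4, this gives

$$|\hat\Gamma_{\ell_r,r}\,\triangle\,\Gamma_{\ell_r,r}|=o_P(k).$$

The outer cells have $o_P(k)$ errors by Theorem 1. By induction, so do all cells estimated along any fixed sequence of rounds that each have $D_r\ge1+3\delta/2$. There are finitely many such sequences, and the decoder follows one of them with probability tending to one. By (14), it then stops only when $\mu(S)<\epsilon$.

The sources not yet decoded have outer labels or brightness in $S$. There are at most $2\epsilon k+o(k)$ of them. Hence

$$\|\hat x-x\|_1\le2x_+\epsilon k+o_P(k).$$

The error is always $O(k)$, so the expected risk has upper limit at most $2x_+\epsilon$. Since $\epsilon$ was arbitrary, $R^*_\rho\to0$. ∎

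## V. Detector and photon budgets for sparse scenes

We now evaluate the region, taking $b=0$ throughout this section. Let $C_{\rm id}$ be the upper concave envelope of

$$\lambda\mapsto\sup\{\mathsf I(X;Y):X\ge0\text{ infinitely divisible},\ \mathbb EX\le\lambda\},\qquad Y\sim V_X.$$

Every law ${\rm CP}(\nu,\delta_1)$ is infinitely divisible. Conversely, every infinitely divisible law on $[0,\infty)$ with finite mean is a weak limit of such laws, with $\nu$ finitely supported and no larger mean. To see this, replace the drift by small jumps, truncate the Lévy measure, and round the jumps down.

Mutual information is weakly lower semicontinuous. So for equal sources, $\mathcal M=\{\delta_1\}$, we obtain

$$\mathcal C=\{(\alpha,\beta):\alpha\,C_{\rm id}(\beta/\alpha)\ge1\}.$$

Theorem 4 then gives the threshold (3) for every detector in our model.

For a general class $\mathcal M$, let $\beta^*(\alpha)=\inf\{\beta:(\alpha,\beta)\in\mathcal C\}$. Call a matrix *on–off* if the nonzero entries within each row are equal. The matrices of [1] and [5] are of this kind.

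**Theorem 5.** *Let the counters be ideal.*

*(a) For equal sources, $C_{\rm id}(\lambda)\ge\frac12\log(1+\lambda)$, and $\beta^*(\alpha)\sim\alpha e^{2/\alpha}$ as $\alpha\to0$.*

*(b) For equal sources and small $\alpha$, vanishing risk with on–off matrices requires $\beta\ge c\,\alpha e^{4/\alpha}$, where $c>0$ is an absolute constant.*

*(c) If $x_-$ lies in the support of some $\mu\in\mathcal M$, then $\beta^*(\alpha)\sim1/(x_-\log\alpha)$ as $\alpha\to\infty$.*

*Proof.* (a) Martinez [19] showed that the gamma input of shape $1/2$ and mean $\lambda$ gives $\mathsf I(X;Y)\ge\frac12\log(1+\lambda)$. This input is infinitely divisible. Let $C_{\rm Sh}(\lambda)$ be the supremum of $\mathsf I(X;Y)$ over all inputs of mean at most $\lambda$. Lapidoth and Moser [20] showed that $C_{\rm Sh}(\lambda)=\frac12\log\lambda+o(1)$ as $\lambda\to\infty$. Hence $C_{\rm id}(\lambda)=\frac12\log\lambda+o(1)$, and solving $\alpha C_{\rm id}(\beta/\alpha)=1$ gives the claim.

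(b) For on–off matrices, each type in (10) has an input $X=z\,{\rm Poisson}(t)$, with mean $\lambda=zt$. An integer variable of variance $t$ has entropy at most $\frac12\log(1+t)+O(1)$. This bounds $\mathsf I(X;Y)$.

For a second bound, let $W=\lfloor\sqrt X\rfloor$. Since $\mathbb E(\sqrt X-\sqrt\lambda)^2\le{\rm Var}(X)/\lambda=z$, we have $\mathsf H(W)\le\frac12\log(1+z)+O(1)$. Also,

$$\mathsf I(X;Y\mid W)\le\mathbb E\,{\rm KL}\big({\rm Poisson}(X)\,\|\,{\rm Poisson}((W+1)^2)\big)\le\mathbb E\frac{(2W+1)^2}{(W+1)^2}\le4.$$

Since $\min(z,t)\le\sqrt\lambda$, the two bounds give $\mathsf I(X;Y)\le\frac12\log(1+\sqrt\lambda)+c_1$ for an absolute constant $c_1$. The proof of Theorem 4(a) and Jensen's inequality now give

$$1\le\alpha\Big(\tfrac12\log\big(1+\sqrt{\beta/\alpha}\big)+c_1\Big),$$

and the claim follows by rearranging.

(c) Let $\beta=\gamma/(x_-\log\alpha)$ with $\gamma$ fixed. Take a single type with weight $\alpha$ and $\nu=\alpha^{-1}\delta_\beta$. On the event $K=0$, a positive count implies $Z>0$, which has probability at most $1/\alpha$. Hence

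$$J_\mu(\mu|_S)\ge\alpha\,e^{-1/\alpha}\big(1-e^{-\mu(S)/\alpha}\big)\big(1-e^{-\beta x_-}\big)\log\alpha=(\gamma+o(1))\,\mu(S),$$

uniformly in $\mu$ and $S$. So any $\gamma>1$ suffices for large $\alpha$.

Conversely, $\mathsf I(Z;Y\mid K)\le g(\mathbb EZ)$, where $g(t)=\log(1+t)+t\log(1+1/t)$ is the largest entropy of a count with mean $t$. By concavity, membership in $\mathcal C$ requires

$$\mu(S)\le\alpha\,g\Big(\frac\beta\alpha\int_Sx\,d\mu\Big)=\frac{\gamma+o(1)}{x_-}\int_Sx\,d\mu.$$

Taking $S$ to be a short interval starting at $x_-$ rules out $\gamma<1$. ∎

In the original units, part (a) says that the optimal budget is $I\sim N(m/k)^{2k/N}$, where $\alpha\to0$ after the limit in $k$ and $m$. Part (b) says that on–off matrices need, up to a constant, at least the square of the optimal number of photons per detector.

Finally, the restriction to infinitely divisible inputs cannot be dropped.

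**Theorem 6.** *For ideal counters, $C_{\rm id}(\lambda)<C_{\rm Sh}(\lambda)$ for every $\lambda>0$.*

*Proof.* Suppose that equality holds at $\lambda$. The function $C_{\rm Sh}$ is concave and unbounded, so it has a supporting line at $\lambda$ with slope $\gamma>0$. Let

$$\omega=\sup_X\,[\mathsf I(X;Y)-\gamma\,\mathbb EX]=C_{\rm Sh}(\lambda)-\gamma\lambda.$$

A Bernoulli input with small mean shows that $\omega>0$. The supremum over infinitely divisible inputs is also $\omega$, since otherwise a lower line would dominate $C_{\rm id}$.

A maximizing sequence of infinitely divisible inputs has bounded means, because $\mathsf I(X;Y)\le g(\mathbb EX)$. It therefore has a weak limit point, which is infinitely divisible. Both $\mathsf H(Y)$ and $\mathsf H(Y\mid X)$ are weakly continuous on inputs of bounded mean, and the mean is lower semicontinuous. So the limit $X$ attains $\omega$.

Since $\omega>0$, this $X$ is not constant. Its support contains $0$, because subtracting a positive left endpoint would lower the mean without losing information. The support of an infinitely divisible law with left endpoint $0$ is closed under addition [21, §24].

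Mixing the law of $X$ with a small point mass at $x\ge0$ gives the usual Kuhn–Tucker inequality

$${\rm KL}({\rm Poisson}(x)\,\|\,P_Y)\le\omega+\gamma x.$$

Both sides have the same mean under $X$, so equality holds almost surely. Put $M_y=\mathbb E[X^ye^{-X}]$, so that $P_Y(y)=M_y/y!$, and define

$$F(z)=e^{-z}\sum_{y\ge0}\frac{z^y}{y!}\log\frac{M_y}{M_0},\qquad\Delta(z)=F(z)-z\log z+(1+\gamma)z.$$

We have $c_2c_3^{\,y}\le M_y\le y!$ for some $c_2,c_3>0$. Hence $F$ is entire, and $F(z)=O((1+|z|)^2e^{|z|})$ for ${\rm Re}\,z\ge0$.

The divergence above equals $x\log x-x-F(x)-\log M_0$, which is continuous in $x$. So equality holds on the whole support, and at $x=0$ it gives $\omega=-\log M_0$. The Kuhn–Tucker condition thus says that $\Delta\ge0$ on $(0,\infty)$, with equality on the support. We derive two incompatible conclusions.

*Every positive support point $d$ is at least $2\pi$.* The points $d,2d,3d,\dots$ lie in the support, so they are zeros of $\Delta$ of order at least two. Hence $\Delta(z)/\sin^2(\pi z/d)$ is analytic and of exponential type for ${\rm Re}\,z\ge d/2$. On the boundary line it is

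$$O\big(|z|^2e^{(1-2\pi/d)|{\rm Im}\,z|}\big).$$

By Carlson's theorem [22, §5.8], a function that is analytic and of exponential type in a closed half-plane, and decays exponentially along its boundary, vanishes identically. So $d<2\pi$ would force $z\log z$ to extend to an entire function, which is impossible.

*The least positive support point $d$ is less than $2\pi$.* Such a point exists by the previous paragraph. Let $r_y=\log(M_{y+1}/(dM_y))$. This sequence is nondecreasing by Cauchy–Schwarz, and $r_y\ge0$ for $y\ge1$. Thus $\varphi(y)=\sum_{1\le j<y}r_j$ is nonnegative and convex, and

$$\Delta(x)=x\log(d/x)+r_0(1-e^{-x})+\Phi(x),$$

where $\Phi(x)=\mathbb E\varphi({\rm Poisson}(x))+(1+\gamma)x$. The function $\Phi$ is convex, with $\Phi(0)=0$ and $\Phi(x)\ge x$.

From $\Delta(d)=0$ we get $-r_0\ge\Phi(d)\ge d$. If $d\ge2\pi$, then $\Phi(1)\le\Phi(d)/d$, and so

$$\Delta(1)\le\log d-\Phi(d)\big(1-e^{-1}-d^{-1}\big)\le\log d-d(1-e^{-1})+1<0.$$

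This contradicts $\Delta\ge0$. ∎

## VI. Conclusion

We have found the boundary of the detector–photon region for sparse scenes, over all feasible sensing matrices, and have shown that efficient decoding reaches it. This makes precise the suggestion at the end of [1]. The variation that a matrix can create at its detectors is described by infinitely divisible laws, and the best such laws determine the threshold. For ideal counters they never attain the Shannon capacity, and in bright light they require rows with several transmission levels.

The theorem has limits. It is asymptotic, and it treats sparsity in the pixel basis with brightnesses in a fixed range. The random matrix succeeds for each scene with high probability, not for all scenes at once. Outside $\mathcal C$ we show that the risk stays positive but do not compute it. Finding that risk, and finding exact thresholds for scenes that are sparse in a wavelet basis, remain open.
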